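\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\set}[1]{{\left\lbrace #1 \right\rbrace}}
\newcommand{\br}[1]{{\langle #1 \rangle}}
\newcommand{\pidown}{\pi_\downarrow}
\newcommand{\join}{\vee}
\newcommand{\meet}{\wedge}
\newcommand{\covered}{\lessdot}

\begin{document}
\title{Sortable elements and Cambrian congruences by gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55, 06B10}

\begin{abstract}
We give a short, uniform proof of Reading's theorem that the Coxeter-sortable elements of a finite Coxeter group are the bottom elements of the classes of the Cambrian congruence.
The proof cuts the weak order into two intervals and describes the congruence generated by relations on one of them.
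It uses only joins, meets and textbook facts about inversion sets.
We also recover the fact that the sortable elements form a sublattice.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{intro}

A Coxeter element $c$ of a finite Coxeter group $W$ determines two objects of rather different kinds.
The \emph{$c$-Cambrian congruence} $\Theta_c$ is the lattice congruence of the weak order generated by one relation for each edge of the Coxeter diagram~\cite{cambrian}.
The \emph{$c$-sortable elements} are defined by a condition on reduced words~\cite{sortable}.
Reading~\cite{sort_camb} proved that each object determines the other.
The purpose of this paper is to give an elementary proof of his theorem.

\begin{theorem}
\label{main}
Let $c$ be a Coxeter element of a finite Coxeter group $W$.
An element of $W$ is the bottom element of its $\Theta_c$-class if and only if it is $c$-sortable.
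Hence the weak order on $c$-sortable elements is a lattice quotient of the weak order on $W$, namely the Cambrian lattice $W/\Theta_c$.
\end{theorem}

This combines the two main results, Theorems~1.1 and~1.4, of~\cite{sort_camb}.
The first of these constructs a congruence whose bottom elements are the sortable elements, and the second identifies it with the Cambrian congruence.
(A congruence on a finite lattice is determined by its bottom elements, so Theorem~\ref{main} gives both.)
We also prove the two companion results \cite[Theorem~1.2 and Proposition~1.3]{sort_camb}, the second of which goes back to \cite[Theorem~3.5]{cambrian}.

\begin{theorem}
\label{sublattice}
Joins and meets of $c$-sortable elements are $c$-sortable.
\end{theorem}

\begin{proposition}
\label{anti}
Right multiplication by the longest element $w_0$ carries $\Theta_c$ to $\Theta_{c^{-1}}$.
Thus $W/\Theta_c$ and $W/\Theta_{c^{-1}}$ are anti-isomorphic.
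\end{proposition}

The proof in~\cite{sort_camb} has two stages.
The first builds a pair of order-preserving projections and shows that they have the same fibers.
It relies on the bijection between sortable elements and noncrossing partitions, and through it on lemmas of~\cite{sortable} that were checked type by type.
The second stage is a case analysis of the shards of the Coxeter arrangement.
Reading and Speyer~\cite{typefree} made the first stage uniform by means of the Euler form and its antisymmetrization, leaving the second stage in place.
For simply-laced $W$, Demonet, Iyama, Reading, Reiten and Thomas~\cite{DIRRT} used preprojective algebras to identify $W/\Theta_c$ with the lattice of torsion classes of a quiver and to reprove the sublattice property.
Those torsion classes had been matched with sortable elements by Ingalls and Thomas~\cite{IT}.

Here we begin with the congruence instead of the sortable elements.
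Since $\Theta_c$ is a congruence by definition, there are no projections to construct.
It is enough to show that $\Theta_c$ obeys the same recursion as sortability.
In the following statement, $w\mapsto w_\br{s}$ is the projection to the parabolic subgroup generated by the simple generators other than $s$.

\begin{theorem}
\label{recursion}
Let $s$ be the first letter of $c$, and put $A=\set{w\in W:w\not\ge s}$ and $B=\set{w\in W:w\ge s}$.
\begin{enumerate}
\item[(i)] Every class of $\Theta_c$ or of $\Theta_{scs}$ lies entirely in $A$ or entirely in $B$.
\item[(ii)] For $x,y\in A$, we have $x\equiv y$ mod $\Theta_c$ if and only if $x_\br{s}\equiv y_\br{s}$ mod $\Theta_{sc}$.
\item[(iii)] For $x,y\in B$, we have $x\equiv y$ mod $\Theta_c$ if and only if $sx\equiv sy$ mod $\Theta_{scs}$.
\end{enumerate}
\end{theorem}

Theorem~\ref{recursion} can be read off from the final results of~\cite{sort_camb}.
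The new point is that it has a direct proof, which runs as follows.
Let $\Phi$ be the pullback of $\Theta_{sc}$ to $W$.
A one-line computation with joins shows that $\Theta_c$ is generated by the restriction of $\Phi$ to $A$.
Dually, $\Theta_{scs}$ is generated by the restriction of $\Phi$ to $B$.
By a general lemma on lattices, each of the two congruences is generated, on the remaining half of $W$, by the restriction of $\Phi$ to the elements adjacent to the wall between $A$ and $B$.
Multiplication by $s$ exchanges the two sides of the wall and respects $\Phi$ there, and (iii) follows.

The recursion on the first letter of $c$ is Reading's, and we indicate below where other steps have counterparts in his work.
Cutting a Cambrian lattice in two and reassembling it to change $c$ is also not new.
It occurs in Ladkani's flip-flops of posets of cluster tilting objects~\cite{Ladkani} and in Nagano's flips of lattices~\cite{Nagano}, whose notation $\partial A$ and $\partial B$ we use.
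We apply such a cut to congruences of the weak order.
None of the results just mentioned is assumed: the only outside input is the list (W1)--(W4) of standard facts in Section~\ref{sort sec}.

We close the introduction with an example.

\begin{example}
Let $W$ be the symmetric group $S_4$, let $c=s_2s_1s_3$ and let $s=s_2$.
In one-line notation, $A$ consists of the permutations with $2$ before $3$, and $B$ of those with $3$ before $2$.
The congruence $\Theta_{sc}$ is trivial, so $\Phi$ records the relative order of $1$ and $2$ and the relative order of $3$ and $4$.
Thus $\Theta_c$ has four classes in $A$.
Six elements of $B$ are adjacent to the wall, namely those with $3$ immediately before $2$.
Among these, $\Phi$ makes only the identifications $1432\equiv4132$ and $3214\equiv3241$.
They force no further identifications among the twelve elements of $B$, so $\Theta_c$ has $4+10=14$ classes.
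Exchanging the values $2$ and $3$ gives $1423\equiv4123$ and $2314\equiv2341$, which are the nontrivial classes of $\Theta_{scs}$ in $A$.
\end{example}

\section{Sortable elements}
\label{sort sec}

In this section we fix notation, define sortable elements and record their recursion.

Throughout, $W$ is a finite Coxeter group with simple generators $S$, reflections $T$, length function $l$ and longest element $w_0$.
The \emph{rank} of $W$ is $|S|$, and $m(s,t)$ is the order of $st$.
The \emph{inversion set} of $w$ is $I(w)=\set{t\in T:l(tw)<l(w)}$, and the \emph{weak order} sets $x\le y$ when $I(x)\subseteq I(y)$.
We use the following facts, for which see \cite[Chapters~1--3]{Bj-Br}.
\begin{enumerate}
\item[(W1)] The weak order is a lattice.
If $x\covered y$ is a cover relation, then $y=tx$ and $I(y)=I(x)\cup\set{t}$ for some $t\in T$.
\item[(W2)] We have $w_0^2=1$ and $I(ww_0)=T-I(w)$.
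Thus $w\mapsto ww_0$ is an involutive antiautomorphism of the weak order.
\item[(W3)] For $s\in S$, we have $I(s)=\set{s}$, and $s\le w$ if and only if $w$ has a reduced word beginning with $s$.
If $s\not\le w$, then $I(sw)=\set{s}\cup sI(w)s$.
\item[(W4)] The subgroup $W_J$ generated by $J\subseteq S$ is a Coxeter group with reflections $T_J=T\cap W_J$.
Its elements have the same reduced words and inversion sets in $W_J$ as in $W$.
It is the interval $[1,w_0(J)]$, where $w_0(J)=\bigvee J$ is its longest element.
For each $w\in W$ there is a unique $w_J\in W_J$ with $I(w_J)=I(w)\cap T_J$.
\end{enumerate}

Given $s\in S$, write $\br{s}=S-\set{s}$ and define $A$ and $B$ as in Theorem~\ref{recursion}.
By (W2) and (W3),
\[A=[1,sw_0]\qquad\text{and}\qquad B=[s,w_0],\]
and left multiplication by $s$ gives mutually inverse lattice isomorphisms between $A$ and $B$.
Note that $W_\br{s}\subseteq A$.

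For fixed $J$ and for $u\in W_J$, put $\overline{u}=u\,w_0(J)\,w_0$.
Applying (W2) in $W_J$ and then in $W$ gives $I(\overline{u})=I(u)\cup(T-T_J)$.
Comparing inversion sets, we see that for all $u\in W_J$ and $w\in W$,
\begin{gather}
u\le w\iff u\le w_J,\qquad\qquad w\le\overline{u}\iff w_J\le u,\label{adjoint}\\
\overline{u}=u\join\overline{1},\qquad\qquad (ww_0)_J=w_J\,w_0(J).\label{bar}
\end{gather}
The next lemma is well known (see \cite[Section~6]{congruence}).

\begin{lemma}
\label{hom}
The map $w\mapsto w_J$ is a lattice homomorphism from $W$ to $W_J$.
\end{lemma}
\begin{proof}
By \eqref{adjoint}, an element $u\in W_J$ is below $(x\meet y)_J$ exactly when it is below both $x_J$ and $y_J$, and is above $(x\join y)_J$ exactly when it is above both $x_J$ and $y_J$.
\end{proof}

A \emph{Coxeter element} $c$ is a product of the elements of $S$, each used once.
We regard $c$ as a word, and $c^{-1}$ as the reversed word.
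If $s$ is the first letter of $c$, then $sc$ is the word obtained by deleting $s$, a Coxeter element of $W_\br{s}$.
Similarly, $scs$ is the word obtained by moving $s$ to the end.

Among the subwords of $c^\infty=ccc\cdots$ that are reduced words for $w$, the one whose sequence of positions is lexicographically first is the \emph{$c$-sorting word} of $w$.
The element $w$ is \emph{$c$-sortable} if the sets of letters that this subword takes from successive copies of $c$ are weakly decreasing.
Equivalently, once the subword skips an occurrence of a letter, it uses no later occurrence of that letter.
The following lemma is \cite[Lemmas~2.4 and~2.5]{sortable}.

\begin{lemma}
\label{sort rec}
Let $s$ be the first letter of $c$.
\begin{enumerate}
\item[(i)] An element $w\in A$ is $c$-sortable if and only if it lies in $W_\br{s}$ and is $sc$-sortable.
\item[(ii)] An element $w\in B$ is $c$-sortable if and only if $sw$ is $scs$-sortable.
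\end{enumerate}
\end{lemma}
\begin{proof}
If $w\in A$, its $c$-sorting word skips the first position.
So if $w$ is $c$-sortable, the word contains no $s$, and $w\in W_\br{s}$.
For $w\in W_\br{s}$, no reduced word contains $s$, so the $c$-sorting word and the $sc$-sorting word agree.
This proves (i).

If $w\in B$, its $c$-sorting word uses the first position.
Deleting that position turns $c^\infty$ into $(scs)^\infty$ and turns the $c$-sorting word of $w$ into the $scs$-sorting word of $sw$.
The condition on skipped letters is unaffected, which proves (ii).
\end{proof}

\section{Lattice congruences}
\label{cong sec}

In this section we recall the basic properties of congruences and prove the gluing lemma on which Theorem~\ref{recursion} rests.

A \emph{congruence} on a finite lattice $L$ is an equivalence relation such that $x\equiv y$ implies $x\join z\equiv y\join z$ and $x\meet z\equiv y\meet z$ for all $z$.
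We treat congruences as sets of pairs, and write $\Phi|_X$ for $\Phi\cap(X\times X)$.
The congruence \emph{generated} by a set of pairs is the smallest congruence containing it.

Each class is closed under meets, so the class of $x$ has a least element $\pidown(x)$, its \emph{bottom element}.
If $x\le y$, then $x\equiv x\meet\pidown(y)$, and therefore $\pidown(x)\le\pidown(y)$.
It follows that $\pidown(x)$ is the greatest bottom element weakly below $x$.
Consequently the bottom elements determine the congruence, they are closed under joins, and the subposet they induce is isomorphic to the quotient lattice.

Now suppose that $L$ is the disjoint union of a lower interval $A$, with maximum $a$, and an upper interval $B$, with minimum $b$.
Let $\partial A$ be the set of elements of $A$ covered by an element of $B$, and let $\partial B$ be the set of elements of $B$ covering an element of $A$.
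For a congruence $\Phi$ on $L$, define
\begin{align*}
\Phi_A&=\text{the congruence on the lattice $A$ generated by }\Phi|_{\partial A},\\
\Phi_B&=\text{the congruence on the lattice $B$ generated by }\Phi|_{\partial B}.
\end{align*}

\begin{lemma}
\label{glue}
The congruence on $L$ generated by $\Phi|_A$ is $\Phi|_A\cup\Phi_B$.
Dually, the congruence on $L$ generated by $\Phi|_B$ is $\Phi_A\cup\Phi|_B$.
\end{lemma}
\begin{proof}
We need only prove the first assertion.
We begin by showing that
\begin{equation}
\label{wall}
x\join b\in\partial B\ \text{ for }x\in A,\qquad\text{and}\qquad y=(y\meet a)\join b\ \text{ for }y\in\partial B.
\end{equation}
Given $x\in A$, choose $z$ with $x\le z\covered x\join b$.
Then $z\not\ge b$, so $z\in A$, and thus $x\join b\in\partial B$.
If $y\in B$ covers $x\in A$, then $x<(y\meet a)\join b\le y$, which gives the second statement.
(For the weak order, the first statement is part of \cite[Lemma~2.8]{sort_camb}.)

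Let $\Psi$ be any congruence on $L$ containing $\Phi|_A$.
If $y,y'\in\partial B$ are congruent mod $\Phi$, then $(y\meet a,y'\meet a)\in\Phi|_A\subseteq\Psi$.
Joining with $b$ and using \eqref{wall} gives $(y,y')\in\Psi$.
So $\Psi|_B$ is a congruence on $B$ containing $\Phi|_{\partial B}$, and hence $\Psi\supseteq\Phi_B$.

It remains to check that the equivalence relation $\Theta=\Phi|_A\cup\Phi_B$ is a congruence.
Observe that $\Theta\subseteq\Phi$, because $\Phi|_B$ is a congruence on $B$ containing $\Phi|_{\partial B}$.
Let $(x,y)\in\Theta$ and $z\in L$.
Then $x$ and $y$ lie both in $A$ or both in $B$.

If $x$, $y$ and $z$ all lie in $B$, then $(x\meet z,y\meet z)\in\Phi_B$.
Otherwise $x\meet z$ and $y\meet z$ both lie in $A$, so $(x\meet z,y\meet z)\in\Phi|_A$.

If $x$, $y$ and $z$ all lie in $A$, then $(x\join z,y\join z)\in\Phi|_A$.
Otherwise
\[(x\join z,\ y\join z)=\bigl((x\join b)\join(z\join b),\ (y\join b)\join(z\join b)\bigr),\]
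so it suffices to show that $(x\join b,y\join b)\in\Phi_B$.
For $x,y\in B$ this pair is $(x,y)$.
For $x,y\in A$ it belongs to $\Phi|_{\partial B}$ by \eqref{wall}.
\end{proof}

The following lemma is needed only for Theorem~\ref{sublattice}.

\begin{lemma}
\label{bottom para}
Let $J\subseteq S$.
For any congruence on the weak order, if $x$ is a bottom element then so is $x_J$.
\end{lemma}
\begin{proof}
Let $u=\pidown(x_J)$.
Then $u\le x_J$, so $u\in W_J$.
By \eqref{bar} we have $\overline{u}\equiv\overline{x_J}$, and by \eqref{adjoint} we have $x\le\overline{x_J}$.
Thus $x\meet\overline{u}\equiv x$.
Since $x$ is a bottom element, $x\le\overline{u}$, and so $x_J\le u$ by \eqref{adjoint}.
\end{proof}

\section{Cambrian congruences}
\label{camb sec}

In this section we define $\Theta_c$ and prove Proposition~\ref{anti} and Theorem~\ref{recursion}.

For distinct $s,t\in S$, the join $s\join t=w_0(\set{s,t})$ is the alternating product $stst\cdots$ with $m(s,t)$ letters.
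So $s(s\join t)$ is the alternating product $tst\cdots$ with $m(s,t)-1$ letters.
The \emph{$c$-Cambrian congruence} $\Theta_c$ is the congruence on $W$ generated by the \emph{defining pairs}
\[\bigl(t,\ s(s\join t)\bigr)\qquad\text{for all $s,t\in S$ such that $s$ precedes $t$ in $c$.}\]
When $s$ and $t$ commute, the pair is $(t,t)$ and imposes no condition.
Hence this is the definition of~\cite{cambrian}, and $\Theta_c$ depends only on the group element $c$.

\begin{proof}[Proof of Proposition~\ref{anti}]
For a congruence $\Theta$, write $\Theta w_0$ for its image under $w\mapsto ww_0$, which is again a congruence.
Suppose $s$ precedes $t$ in $c$, and put $J=\set{s,t}$ and $z=s\join t=w_0(J)$.
Join both sides of $t\equiv sz$ with $\overline{1}$.
By \eqref{bar}, we obtain $tzw_0\equiv sw_0$ mod $\Theta_c$.
Thus $\Theta_cw_0$ contains $(s,tz)$, which is the defining pair of $\Theta_{c^{-1}}$ associated to $J$.
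Therefore $\Theta_{c^{-1}}\subseteq\Theta_cw_0$.
Exchanging $c$ with $c^{-1}$ and multiplying by $w_0$ gives the opposite inclusion.
\end{proof}

For the rest of the section, $s$ is the first letter of $c$, and
\[\Phi=\set{(x,y)\in W\times W:\ x_\br{s}\equiv y_\br{s}\text{ mod }\Theta_{sc}}.\]
Here $\Theta_{sc}$ is a congruence on $W_\br{s}$.
By Lemma~\ref{hom}, $\Phi$ is a congruence on $W$.

\begin{lemma}
\label{generate}
The congruence $\Theta_c$ is generated by $\Phi|_A$, and the congruence $\Theta_{scs}$ is generated by $\Phi|_B$.
\end{lemma}
\begin{proof}
We first check that $\Phi|_A$ contains every defining pair of $\Theta_c$.
The pairs not involving $s$ are the defining pairs of $\Theta_{sc}$, and these lie in $\Phi|_A$.
The others are $(t,s(s\join t))$ for $t\in\br{s}$.
By (W2) in $W_{\set{s,t}}$, the inversion set of $s(s\join t)$ is $I(s\join t)-\set{s}$.
So this element lies in $A$, and its projection to $W_\br{s}$ is $(s\join t)_\br{s}=1\join t=t$.
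Thus these pairs lie in $\Phi|_A$ as well.

Next we check that $\Phi|_A\subseteq\Theta_c$.
The elements $s\join t$ for $t\in\br{s}$ have join $w_0$ in the lattice $B$, and left multiplication by $s$ is an isomorphism from $B$ to $A$.
Therefore
\begin{equation}
\label{key}
sw_0\ =\ \bigvee_{t\in\br{s}}s(s\join t)\ \equiv\ \bigvee_{t\in\br{s}}t\ =\ w_0(\br{s})\qquad\text{mod }\Theta_c.
\end{equation}
Taking the meet with any $x\in A=[1,sw_0]$ gives $x\equiv x_\br{s}$ mod $\Theta_c$.
(This takes the place of the shard argument in \cite[Lemma~5.3]{sort_camb}.)
Moreover, the restriction of $\Theta_c$ to $W_\br{s}$ is a congruence containing the defining pairs of $\Theta_{sc}$, so it contains $\Theta_{sc}$.
Hence every $(x,y)\in\Phi|_A$ satisfies $x\equiv x_\br{s}\equiv y_\br{s}\equiv y$ mod $\Theta_c$.
This proves the first assertion.

The word $(scs)^{-1}$ also begins with $s$, and deleting that letter leaves $(sc)^{-1}$.
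By the first assertion, $\Theta_{(scs)^{-1}}$ is generated by $\Phi'|_A$, where $\Phi'$ is the pullback of $\Theta_{(sc)^{-1}}$ under $w\mapsto w_\br{s}$.
Now apply the antiautomorphism $w\mapsto ww_0$.
It carries $A$ to $B$, and by Proposition~\ref{anti} it carries $\Theta_{(scs)^{-1}}$ to $\Theta_{scs}$.
It also carries $\Phi'$ to $\Phi$, by the second identity in \eqref{bar} and Proposition~\ref{anti} for $W_\br{s}$.
The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{recursion}]
Lemmas~\ref{glue} and~\ref{generate} give
\[\Theta_c=\Phi|_A\cup\Phi_B\qquad\text{and}\qquad\Theta_{scs}=\Phi_A\cup\Phi|_B.\]
This proves (i) and (ii), and it reduces (iii) to the claim that left multiplication by $s$ carries $\Phi_B$ to $\Phi_A$.

Suppose $x\covered y$ with $x\in A$ and $y\in B$.
By (W1), $I(y)=I(x)\cup\set{s}$ and $y=sx$.
In particular $x_\br{s}=y_\br{s}$.
So left multiplication by $s$ maps $\partial B$ bijectively to $\partial A$ and moves each element of $\partial B$ within its $\Phi$-class.
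It therefore carries $\Phi|_{\partial B}$ to $\Phi|_{\partial A}$.
Being a lattice isomorphism from $B$ to $A$, it carries the congruence generated by the former to the congruence generated by the latter.
\end{proof}

\section{Sortable elements and Cambrian congruences}
\label{proof sec}

In this section we deduce Theorems~\ref{main} and~\ref{sublattice} by comparing Theorem~\ref{recursion} with Lemma~\ref{sort rec}.

\begin{proof}[Proof of Theorem~\ref{main}]
We prove the first statement for all $c$ at once, by induction on the rank of $W$ and, for fixed rank, on the length of the element $w$ in question.
Rank zero is trivial.
Otherwise let $s$ be the first letter of $c$.

Suppose $w\in A$, and let $u\in W_\br{s}$ be the bottom element of the $\Theta_{sc}$-class of $w_\br{s}$.
By parts (i) and (ii) of Theorem~\ref{recursion}, $u$ lies in the $\Theta_c$-class of $w$, and every $x$ in that class satisfies $u\le x_\br{s}\le x$.
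So $u$ is the bottom element of that class.
Thus $w$ is a bottom element for $\Theta_c$ if and only if it lies in $W_\br{s}$ and is a bottom element for $\Theta_{sc}$.
By induction on rank and Lemma~\ref{sort rec}(i), this holds if and only if $w$ is $c$-sortable.

Suppose $w\in B$.
By parts (i) and (iii) of Theorem~\ref{recursion}, left multiplication by $s$ is an order isomorphism from the $\Theta_c$-class of $w$ to the $\Theta_{scs}$-class of $sw$.
Thus $w$ is a bottom element for $\Theta_c$ if and only if $sw$ is a bottom element for $\Theta_{scs}$.
By induction on length and Lemma~\ref{sort rec}(ii), this holds if and only if $w$ is $c$-sortable.

The second statement follows because the bottom elements of any congruence induce a subposet isomorphic to the quotient.
\end{proof}

For meets, the final proof follows the induction in~\cite{sort_camb}, with Lemma~\ref{bottom para} replacing the appeal made there to \cite[Corollary~4.5]{sortable}.

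\begin{proof}[Proof of Theorem~\ref{sublattice}]
Let $x$ and $y$ be $c$-sortable.
Their join is $c$-sortable by Theorem~\ref{main}, since bottom elements are closed under joins.
For the meet we use induction on rank and then on $l(x)$, rank zero being trivial.
Let $s$ be the first letter of $c$.

If $x,y\in B$, then $sx$ and $sy$ are $scs$-sortable, and by induction so is $sx\meet sy=s(x\meet y)$.
Since $x\meet y\in B$, Lemma~\ref{sort rec}(ii) shows that $x\meet y$ is $c$-sortable.

Otherwise we may assume $y\in A$, so that $y$ is an $sc$-sortable element of $W_\br{s}$.
Then $x\meet y$ lies in $W_\br{s}$, so $x\meet y=(x\meet y)_\br{s}=x_\br{s}\meet y$.
By Theorem~\ref{main} and Lemma~\ref{bottom para}, $x_\br{s}$ is $c$-sortable, and hence it is $sc$-sortable by Lemma~\ref{sort rec}(i).
By induction on rank, $x\meet y$ is $sc$-sortable, and therefore it is $c$-sortable.
\end{proof}

\end{document}
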